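\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{\textbf{Nowhere-zero $6$-flows in signed bridgeless planar graphs\\
    and $3$-edge-colourable graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  According to a conjecture of Bouchet, every flow-admissible signed
  graph has a nowhere-zero $6$-flow. We prove this whenever the
  underlying graph has a nowhere-zero $4$-flow. In particular, the
  conjecture holds for all bridgeless planar graphs, all Hamiltonian
  graphs and all $3$-edge-colourable cubic graphs. The previous bound
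  for these classes was $8$, and $6$ is best possible. We also show
  that a flow-admissible signed graph with a nowhere-zero $\ZZ_4$-flow
  has a nowhere-zero $6$-flow.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

In a \emph{signed graph} $G$, every edge $e$ of an \emph{underlying
  graph} has a sign $\sigma(e)\in\{+1,-1\}$. We regard each edge as a
pair of half-edges. A \emph{flow} on $G$ assigns an integer $f(x)$ to
each half-edge $x$, the amount leaving its vertex through $x$. The
values at each vertex must sum to zero, and the two halves $x,x'$ of an
edge $e$ must satisfy $f(x')=-\sigma(e)f(x)$. This is the usual
definition by bidirected edges, with the orientation absorbed into the
values. Flows with values in an abelian group are defined in the same
way. An integer flow with $0<|f(x)|<k$ for all $x$ is a
\emph{nowhere-zero $k$-flow}, and $G$ is \emph{flow-admissible} if it
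has such a flow for some $k$.

When all signs are positive, we recover the flows of Tutte~\cite{Tut}
on ordinary graphs. The central problem for general signs was posed by
Bouchet~\cite{Bou}:

\begin{conjecture}[Bouchet]\label{conj:bouchet}
  Every flow-admissible signed graph has a nowhere-zero $6$-flow.
\end{conjecture}

The best general bound was recently lowered from $11$~\cite{DLLLZZ} to
$9$ by Han, Li, Luo and Zhou~\cite{HLLZ}, and then to $8$ by
Echeverr\'{\i}a and Henderschedt~\cite{EH}. Kaiser and
Rollov\'a~\cite{KR} proved the conjecture for series-parallel graphs.
It is also known for $6$-edge-connected graphs~\cite{XZ}, for signed
graphs without long barbells~\cite{LLSSZ}, for signed graphs with a
balanced Hamiltonian cycle~\cite{WSZ}, and for cyclically
$5$-edge-connected cubic graphs~\cite{Nur}.

Bridgeless series-parallel graphs belong to the much larger class of
graphs with a nowhere-zero $4$-flow. For arbitrary signs on a graph of
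this class, Luo, M\'a\v{c}ajov\'a, \v{S}koviera and Zhang~\cite{LMSZ}
obtained a nowhere-zero $8$-flow, following the work of Li et
al.~\cite{LLLZZ} on the cubic case. We reach the conjectured bound:

\begin{theorem}\label{t:main}
  Let $G$ be a flow-admissible signed graph whose underlying graph has
  a nowhere-zero $4$-flow. Then $G$ has a nowhere-zero $6$-flow.
\end{theorem}

Each class in the following corollary is well known to have
nowhere-zero $4$-flows (the first one by the Four Colour Theorem).

\begin{corollary}
  Conjecture~\ref{conj:bouchet} holds for signed graphs whose
  underlying graph is bridgeless and planar, or Hamiltonian, or cubic
  and $3$-edge-colourable.
\end{corollary}

The bound is attained infinitely often in all three classes (cf.\
Schubert and Steffen~\cite{SS}). Take an odd number, at least three, of
$2$-cycles, each with one negative edge, and join them into a ring by
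single edges. If the edges of a $2$-cycle carry values $x$ and $y$,
then the adjacent joining edges carry $|x+y|$ and $|x-y|$. These
numbers are distinct and have the same parity, so an odd ring needs
three positive values of the same parity. One of them is at least $5$.

Our method has a second consequence. Han, Li, Lu and Luo conjectured
that a flow-admissible signed graph with a nowhere-zero $\ZZ_k$-flow
has a nowhere-zero $(k+2)$-flow; see~\cite[Conjecture~4]{EH}. As
reported there, this is known for $k\leq 3$, for $k\geq 6$, and for
bridgeless graphs when $k=5$. We settle the case $k=4$:

\begin{theorem}\label{t:z4}
  Every flow-admissible signed graph with a nowhere-zero $\ZZ_4$-flow
  has a nowhere-zero $6$-flow.
\end{theorem}

We do not prove Conjecture~\ref{conj:bouchet} in full.
Theorem~\ref{t:main} says nothing about snarks or about graphs with
bridges; in particular, it contains the theorem of~\cite{KR} only in
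the bridgeless case.

As in~\cite{LLLZZ,LMSZ}, we work with the bicoloured $2$-factors of a
cubic graph and have to repair the defects caused by their negative
cycles. The use of edge-disjoint spanning trees goes back to
Jaeger~\cite{Jae}. The main new step is a choice of pairings
(Lemma~\ref{l:forest}) that allows two kinds of defects to be repaired
at the cost of one. Both theorems are proved in
Section~\ref{sec:proof}.

\section{Preliminaries}

Graphs are finite and may have loops and parallel edges. The sign of a
path or cycle is the product of the signs of its edges. A signed graph
is \emph{balanced} if all its cycles are positive. \emph{Switching} at
a vertex changes the signs of the non-loop edges incident with it. This
preserves the signs of cycles, and it transforms flows into flows if we
negate the values at that vertex. A balanced graph can be switched so
that all its edges are positive. Every positive cycle carries a
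\emph{unit flow}, that is, a flow with values $\pm1$, and hence so does
every disjoint union of positive cycles.

Adding up the conditions at all vertices gives the following fact.

\begin{observation}\label{obs:one}
  A signed graph with exactly one negative edge is not flow-admissible.
\end{observation}

A \emph{coloured graph} is a connected cubic signed graph with a proper
$3$-edge-colouring. We denote the colour classes by $R$, $B$ and $Y$.
Such a graph is bridgeless, and the two edges of any $2$-edge-cut have
the same colour. A \emph{Kempe factor} is the union of two colour
classes of some proper $3$-edge-colouring. It is \emph{even} if it has
an even number of negative edges (equivalently, of negative cycles),
and \emph{odd} otherwise.

The factors $R\cup B$, $R\cup Y$ and $B\cup Y$ cover each edge twice,
so either none or two of them are odd. If $Q$ is a cycle of $R\cup Y$,
we may exchange the two colours on $Q$. This leaves $R\cup Y$ unchanged
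and replaces each of the other two factors by its symmetric difference
with $Q$.

We use the following standard consequence of the matroid union theorem
(see~\cite[Chapter~42]{Sch}).

\begin{theorem}\label{t:matroid}
  Two matroids on a set $E$, with rank functions $r_1$ and $r_2$, have
  disjoint bases if and only if every $A\subseteq E$ satisfies
  \[
    |E\setminus A|\geq \bigl(r_1(E)-r_1(A)\bigr)+\bigl(r_2(E)-r_2(A)\bigr).
  \]
\end{theorem}

\section{Reduced graphs}
\label{sec:reduced}

We call a coloured graph \emph{reduced} if it is flow-admissible and
neither side of any $2$-edge-cut induces a balanced subgraph. The
reductions below are of a standard kind.

\begin{lemma}\label{l:reduced}
  If Theorem~\ref{t:main} is false, then some reduced graph has no
  nowhere-zero $6$-flow.
\end{lemma}
\begin{proof}
  Take a connected counterexample. Its underlying graph has a
  nowhere-zero $\ZZ_2^2$-flow~\cite{Tut}, that is, an assignment of
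  three colours to the edges such that at each vertex $v$ the numbers
  of half-edges of the three colours have the same parity. Form a
  multigraph whose vertices are the colours, in which each half-edge at
  $v$ gives an edge joining the two colours different from its own.
  This multigraph has a closed trail through all its edges. Replace $v$
  by a cycle of positive edges, attach one half-edge to each of its
  vertices in the order given by the trail, and colour its edges with
  the colours visited by the trail.

  Doing this at every vertex produces a coloured graph. It is
  flow-admissible, since a nowhere-zero flow extends to the new cycles
  and can be made nonzero on them by adding large circulations. It has
  no nowhere-zero $6$-flow, as such a flow would survive the
  contraction of the new cycles.

  Now let $G$ be a smallest flow-admissible coloured graph with no
  nowhere-zero $6$-flow. Suppose that a side $X$ of a $2$-edge-cut is
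  balanced, and switch so that $G[X]$ has only positive edges. Replace
  $X$ and the cut by a single edge $e$ whose sign is the product of the
  signs of the two cut edges. The result is a smaller flow-admissible
  coloured graph, so it has a nowhere-zero $6$-flow.

  Let $G'$ be $G[X]$ with a positive edge $e'$ joining its two vertices
  of degree $2$. The two bicoloured $2$-factors of $G'$ containing $e'$
  carry unit flows $g_1,g_2$ that agree on $e'$. The flows
  \[
    2g_1-g_2,\quad 3g_1-g_2,\quad 2g_1+g_2,\quad 3g_1+g_2,\quad 3g_1+2g_2
  \]
  are nowhere-zero $6$-flows of $G'$, with absolute values $1,2,3,4,5$
  on $e'$. One of them, or its negative, matches the value on $e$ and
  completes a nowhere-zero $6$-flow of $G$. This contradiction shows
  that $G$ is reduced.
\end{proof}

\section{Loads}
\label{sec:loads}

In this section and the next, $G$ is a cubic signed graph, $C$ is a
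$2$-factor of $G$, and $M$ is the complementary perfect matching. The
cycles of $C$ are called \emph{nodes}. They are the vertices of the
graph $H=G/C$, whose edge set is $M$. We always switch so that a
positive node has no negative edge and a negative node has exactly one.
The vertices of a node are listed in cyclic order as $v_1,\dots,v_n$,
in such a way that the negative edge, if present, is $v_nv_1$.

A \emph{load} is a function $h\colon V(G)\to\ZZ\setminus\{0\}$ such that
\begin{equation}\label{eq:load}
  h(v)=-\sigma(uv)\,h(u)
\end{equation}
for each edge $uv\in M$. We measure an integer function $\varphi$ on
the vertices of a node $Z$ as follows.
\begin{itemize}
\item If $Z$ is positive and $\varphi$ has sum zero, a \emph{potential}
  of $\varphi$ is an integer function $S$ on $E(Z)$ with
  $S(v_iv_{i+1})-S(v_{i-1}v_i)=\varphi(v_i)$ for all $i$ (modulo $n$).
  It is unique up to an additive constant. The \emph{width} of
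  $\varphi$ is $\max S-\min S$.
\item If $Z$ is negative, put
  $A_i=\sum_{j>i}\varphi(v_j)-\sum_{j\leq i}\varphi(v_j)$ for
  $0\leq i\leq n$. The \emph{height} of $\varphi$ is $\max_i|A_i|$.
\end{itemize}
Both width and height are subadditive.

\begin{lemma}\label{l:load}
  Let $h$ be a load with sum zero on every positive node. Then $G$ has
  a nowhere-zero $6$-flow if one of the following holds:
  \begin{enumerate}[\quad(a)]
  \item $|h|\leq 2$, the width of $h$ on each positive node is at most
    $5$, and on each negative node $h$ has odd sum and height at most
    $5$,
  \item $|h|\leq 5$, all nodes are positive, and the width of $h$ on
    each of them is at most $4$.
  \end{enumerate}
  In case (a), the flow can be chosen with even values on $M$.
\end{lemma}
\begin{proof}
  In case (a), give the half-edge of $M$ at $v$ the value $2h(v)$. On a
  positive node with potential $S$, send $c-2S(v_iv_{i+1})$ from $v_i$
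  to $v_{i+1}$, where $c$ is an odd constant that puts all these
  numbers in $[-5,5]$. On a negative node, let the odd number $A_i$
  leave $v_i$ towards $v_{i+1}$, for $1\leq i\leq n$. Since $A_n=-A_0$,
  the amount entering $v_1$ through the negative edge is $A_0$.
  Conservation follows from $A_{i-1}-A_i=2h(v_i)$.

  In case (b), use the values $h(v)$ on $M$ and $c-S(v_iv_{i+1})$ on
  the nodes, where $c$ is chosen so that the latter lie in $[1,5]$.
\end{proof}

Our loads will be sums of functions of two simple types. A function on
a node is \emph{paired} if there are vertex-disjoint paths of positive
edges in the node such that the function takes the values $1$ and $-1$,
in either order, at the ends of each path, and is zero elsewhere. It is
\emph{alternating} if its nonzero values are $\pm2$ and alternate in
sign along $v_1,\dots,v_n$. The definitions immediately give:

\begin{observation}\label{obs:types}
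  \begin{enumerate}[(i)]
  \item On a positive node, a paired function has a potential that is
    $\pm1$ on the paths and $0$ elsewhere, so its width is at most $2$.
    On a negative node, its height is at most $2$.
  \item On a positive node, an alternating function with an even number
    of nonzero values has sum zero and width at most $2$. On a negative
    node, an alternating function with an odd number of nonzero values
    has height $2$.
  \end{enumerate}
\end{observation}

\section{Pairings}
\label{sec:pairings}

Let $O\subseteq M$. The ends of the edges of $O$ are the
\emph{$O$-vertices}. A \emph{pairing} is a set of disjoint pairs of
$O$-vertices, each pair contained in one node. The edges of $O$ and the
pairs together form disjoint paths and cycles, called \emph{open} and
\emph{closed strands}. The sign of a strand is the product of the signs
of its edges in $O$. We reserve the words \emph{positive} and
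\emph{negative} for closed strands. By assigning values successively
along a strand, we obtain:

\begin{observation}\label{obs:strand}
  On the vertices of an open or positive strand, there is a
  $\pm1$-valued function that satisfies~\eqref{eq:load} and takes
  opposite values on each pair. On a negative strand, given a vertex
  $v$ and $\varepsilon\in\{1,-1\}$, there is a $\pm1$-valued function
  that satisfies~\eqref{eq:load}, equals $\varepsilon$ on both vertices
  of the pair containing $v$, and takes opposite values on each other
  pair.
\end{observation}

In the second case, the function is the sum of a $\pm1$-valued function
with opposite values on \emph{every} pair and the single value
$2\varepsilon$ at $v$. We call this value a \emph{step}. The point is
that both its position and its sign are at our disposal.

The following lemma is the core of the paper. Degrees refer to $H$,
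with loops counted twice.

\begin{lemma}\label{l:forest}
  Let $F\subseteq M$ form a forest in $H$, and let $O=M\setminus F$.
  Suppose that
  \begin{enumerate}[\quad(i)]
  \item each component of $H-F$ contains a negative node,
  \item each positive node has even degree in both $F$ and $O$,
  \item each negative node has odd degree in $O$, and its degree in $F$
    is odd or zero.
  \end{enumerate}
  Then $G$ has a nowhere-zero $6$-flow with even values on $M$.
\end{lemma}
\begin{proof}
  By (i), we can order the nodes so that the negative ones come first
  and each positive node $Z$ is joined to an earlier node by an edge of
  $O$. Let $a_Z$ be the end of this edge in $Z$, and start the list of
  the vertices of $Z$ at $a_Z$.

  For any node $Z$, let $u_1,\dots,u_{2m+1}$ be its $O$-vertices in the
  order of the list, omitting $a_Z$ if $Z$ is positive. Their number is
  odd by (ii) and (iii). For $0\leq j\leq m$, let $\Pi_j$ consist of
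  the \emph{short} pairs
  \[
    u_1u_2,\ \dots,\ u_{2j-1}u_{2j},\quad
    u_{2j+2}u_{2j+3},\ \dots,\ u_{2m}u_{2m+1}
  \]
  and, if $Z$ is positive, the \emph{long} pair $a_Zu_{2j+1}$. We call
  $u_{2j+1}$ the \emph{special} vertex of $\Pi_j$. At a negative node
  it stays unpaired.

  We shall choose one $\Pi_j$ at each node. A closed strand is
  \emph{owned} by the earliest node that it meets. Let $n(Z)$ be the
  number of negative strands owned by $Z$. We claim that the choices
  can be made so that
  \begin{equation}\label{eq:parity}
    \deg_F(Z)+n(Z)\ \text{ is }\
    \begin{cases}
      \text{even} & \text{if $Z$ is positive,}\\
      \text{odd or zero} & \text{if $Z$ is negative.}
    \end{cases}
  \end{equation}

  The strands owned by $Z$ depend only on the choices at $Z$ and at
  later nodes. We therefore choose from the last node to the first.
  When we reach $Z$, let $n_j$ be the value of $n(Z)$ resulting from
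  $\Pi_j$. Note that the strand through the special vertex is never
  owned by $Z$: it is open if $Z$ is negative, and it meets an earlier
  node if $Z$ is positive.

  If $n_0=0$, then $\Pi_0$ satisfies~\eqref{eq:parity}. Otherwise, let
  $P$ be a negative strand owned by $Z$ under $\Pi_0$, and let
  $u_{2j}u_{2j+1}$ be its first pair in $Z$. All pairs of $P$ in $Z$
  also belong to $\Pi_{j-1}$, so $P$ is still a strand under
  $\Pi_{j-1}$. In passing to $\Pi_j$, we replace the pair
  $u_{2j}u_{2j+1}$ by $u_{2j-1}u_{2j}$, and $u_{2j+1}$ takes over the
  role of the special vertex from $u_{2j-1}$. This splices $P$ into the
  strand through the special vertex and changes no other strand. Hence
  $n_j=n_{j-1}-1$, and one of $\Pi_{j-1}$, $\Pi_j$
  satisfies~\eqref{eq:parity}. The claim follows.

  On each negative strand, mark one vertex lying in its owner. Let $s$
  be a function on $V(G)$ that is alternating on every node and is
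  nonzero exactly at the marked vertices and at the ends of the edges
  of $F$. At each node meeting the support of $s$ there are two
  choices, negatives of each other. Since $F$ is a forest in $H$, we
  can make these choices so that $s$ satisfies~\eqref{eq:load} on $F$.

  Apply Observation~\ref{obs:strand} to all strands, using the values
  of $s$ at the marked vertices as steps. We obtain a load $h=p+s$ with
  $|h|\leq2$, where $p$ is $\pm1$ on the $O$-vertices, is zero
  elsewhere, and takes opposite values on every pair.

  On a positive node, $p$ is the sum of a paired function (from the
  short pairs) and a function of width $1$ (from the long pair).
  By~\eqref{eq:parity} and Observation~\ref{obs:types}, $h$ has sum
  zero and width at most $2+1+2=5$. On a negative node, $p$ is the sum
  of a paired function and a single value $\pm1$, which has height $1$.
  Thus $h$ has odd sum and height at most $2+1+2=5$.
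  Lemma~\ref{l:load}(a) completes the proof.
\end{proof}

The next two lemmas will be used when there is no negative node. The
first one is related to the result of~\cite{WSZ}, but we need to
control the values on the chords.

\begin{lemma}\label{l:single}
  Suppose that $C$ consists of a single positive node $Z$. Let $O=M$,
  and consider the pairing formed by every other edge of $Z$. If the
  number of negative strands is odd and at least $3$, then there is a
  load $h$ with $|h|\leq2$, sum zero and width at most $5$.
\end{lemma}
\begin{proof}
  We first arrange that a negative edge $q\in M$ lies on a positive
  strand. If this is already the case, we keep the pairing and call all
  its pairs short.

  Otherwise, positive strands contain only positive edges. Choose pairs
  $a'a$ and $bb'$ on different negative strands such that all pairs
  between them belong to positive strands. Let the vertices of this
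  part of $Z$ be
  \[
    a',\ a,\ x_1,\ \dots,\ x_{2m},\ b,\ b'.
  \]
  Pair them anew: $a'b'$ is a long pair, and $a,x_1,\dots,x_{2m},b$ are
  paired consecutively. All pairs except $a'b'$ are short. The two
  chosen strands have been cut open into negative paths, and these lie
  on a common strand because of the pair $a'b'$. All other edges of $M$
  on that strand are positive, so it is a positive strand with a
  negative edge $q$. The remaining negative strands are unchanged, and
  no new ones arise. Note that no $x_i$ is an end of $q$.

  In both cases the number of negative strands is odd. Apply
  Observation~\ref{obs:strand} to each strand, choosing the value $+1$
  at both ends $q_1,q_2$ of $q$. Then add $1$ at $q_1$ and at $q_2$.
  The result is a load $h$ with $|h|\leq 2$. We regard the added
  function as a step $+2$ at $q_1$, plus a correction $c$ with
  $c(q_1)=-1$ and $c(q_2)=1$.

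  There is now an even number of steps, and all but the one at $q_1$
  have free signs. We choose these signs so that the steps form an
  alternating function $s$. Thus
  \[
    h=p+\ell+c+s,
  \]
  where $p$ is a paired function coming from the short pairs and $\ell$
  comes from the long pair, if there is one. In particular, $h$ has sum
  zero. If there is no long pair, its width is at most $2+1+2=5$.

  Suppose there is a long pair. Then $\ell$ has a potential $S_\ell$
  equal to some $\varepsilon\in\{1,-1\}$ on the path $a'ax_1\dots bb'$
  and to $0$ elsewhere. The correction $c$ has a potential $S_c$ with
  values $0$ and $1$, and $S_c$ is constant on the path $ax_1\dots b$.
  Interchanging the names $q_1$ and $q_2$ replaces $S_c$ by $1-S_c$ and
  does not affect $\ell$. We may therefore assume that the names were
  chosen so that $S_c$ is $0$ on this path if $\varepsilon=1$, and $1$
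  if $\varepsilon=-1$.

  Then $S_\ell+S_c\in\{0,1\}$ on all edges except possibly $a'a$ and
  $bb'$, where it lies in $[-1,2]$. The potential of $p$ from
  Observation~\ref{obs:types}(i) vanishes on these two edges and lies
  in $[-1,1]$ elsewhere. Hence $p+\ell+c$ has a potential with values
  in $[-1,2]$, and $h$ has width at most $3+2=5$.
\end{proof}

\begin{lemma}\label{l:one}
  Let $G$ be a reduced graph in which all cycles of $R\cup B$ are
  positive and exactly one cycle of $R\cup Y$ is negative. Then $G$ has
  a nowhere-zero $6$-flow.
\end{lemma}
\begin{proof}
  Take $C=R\cup B$ and $O=M=Y$, and pair the two ends of each edge of
  $R$. The strands are the cycles of $R\cup Y$. By
  Observation~\ref{obs:strand}, there is a $\pm1$-valued load $h_0$
  that is paired on every node, except for one additional step $+2$ on
  some node $Z_0$.

  We define a digraph $D$, an orientation of the usual double cover of
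  $H$. Its vertices are the pairs $(Z,\varepsilon)$, where $Z$ is a
  node and $\varepsilon=\pm1$. Write $Z(v)$ for the node containing
  $v$. Each edge $uv\in M$ gives two arcs,
  \[
    (Z(u),h_0(u))\to(Z(v),-h_0(v))\quad\text{and}\quad
    (Z(v),h_0(v))\to(Z(u),-h_0(u)).
  \]
  Reversing all arcs and negating all second coordinates maps $D$ to
  itself. The outdegree of $(Z,\varepsilon)$ exceeds its indegree by
  $\varepsilon\sum_{v\in Z}h_0(v)$. This is $2\varepsilon$ if $Z=Z_0$,
  and $0$ otherwise.

  We claim that $D$ has a directed path from $(Z_0,-1)$ to $(Z_0,1)$.
  Suppose not, and let $X$ be the set of vertices reachable from
  $(Z_0,-1)$. No arc leaves $X$, so exactly two arcs enter it. If $X$
  contained both $(Z,1)$ and $(Z,-1)$ for some $Z$, the symmetry of $D$
  would give a path from $(Z,1)$ to $(Z_0,1)$, contrary to our
  assumption. Thus, after switching at all vertices of suitable nodes
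  and negating $h_0$ there, we have $X=W\times\{-1\}$ for a set $W$ of
  nodes.

  An edge of $M$ with exactly one end in $W$ gives one arc between $X$
  and its complement. A negative edge of $M$ with both ends in $W$
  gives two such arcs, and the other edges give none. All these arcs
  enter $X$. There are therefore two possibilities. Either two edges
  leave $W$ and no edge inside $W$ is negative, which is impossible in
  a reduced graph; or $W$ contains all nodes and $G$ has exactly one
  negative edge, contrary to Observation~\ref{obs:one}. The claim
  follows.

  Fix such a path. For $v\in V(G)$, let $\mu(v)\in\{0,1,2\}$ be the
  number of its arcs that come from the edge of $M$ at $v$. Put
  $w=\mu h_0$ and $h=h_0+w$. Then $h$ is a load with $|h|\leq3$.

  Each passage of the path through a vertex $(Z,\varepsilon)$
  contributes to $w$ one term $-\varepsilon$ and one term $\varepsilon$
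  on $Z$. A node $Z\neq Z_0$ has at most two passages, so $w$ has sum
  zero and width at most $2$ on $Z$. On $Z_0$, only the first and last
  arcs contribute, each a term $-1$. Together with the step $+2$ of
  $h_0$, these terms again form a function of sum zero and width at
  most $2$. After adding the paired part of $h_0$, we see that $h$ has
  sum zero and width at most $4$ on every node, and
  Lemma~\ref{l:load}(b) applies.
\end{proof}

\section{Proof of Theorems~\ref{t:main} and~\ref{t:z4}}
\label{sec:proof}

We begin with Theorem~\ref{t:main}. By Lemma~\ref{l:reduced}, it is
enough to find a nowhere-zero $6$-flow in a reduced graph $G$. Among
all even Kempe factors of $G$, over all its colourings, choose one with
as many negative cycles as possible. Call it $C$, and name the colours
so that $C=R\cup B$ and $M=Y$. All nodes have even length, so every
edge-cut of the connected graph $H=G/C$ has even size.

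\medskip
\textbf{Case A:} $C$ has a negative cycle.

A \emph{pole} is a set of positive nodes joined to the rest of $H$ by
exactly two edges. A pole induces a connected subgraph of $H$. If two
poles intersect or are joined by an edge, then at most two edges leave
their union (in the first case by the submodularity of the cut
function). The union misses the negative nodes, so it is again a pole.
Hence the maximal poles are pairwise disjoint and non-adjacent.

Call a maximal pole \emph{bad} if some negative cycle of $R\cup Y$ lies
entirely within its nodes, and \emph{good} otherwise. At most one
maximal pole is bad. Indeed, if $Q$ and $Q'$ were such cycles in two
different maximal poles, then $C\sd Q\sd Q'$ would be an even Kempe
factor. It would contain all negative cycles of $C$, and also a
negative cycle within each of the two poles, contrary to the choice of
$C$.

The two edges leaving a good pole are the end edges of a path in
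$R\cup Y$ through the pole. Replace each good pole, together with these
two edges, by one edge of $M$ having the sign of this path. Let $G_1$
be the resulting cubic graph, and let $H_1$ be its contraction along
the remaining nodes.

Any nowhere-zero $6$-flow of $G_1$ with even values on $M$ extends to
$G$. To see this, send the value of each new edge, which is $\pm2$ or
$\pm4$, along the corresponding path. Send the value $2$ around every
other cycle of $R\cup Y$ in the pole, and add a unit flow on the nodes
of the pole. This is possible because all these cycles are positive.
The edges of $M$ get values $\pm2$ or $\pm4$, and the edges of the
nodes get odd values in $[-5,5]$.

It remains to find a forest $F$ in $H_1$ to which Lemma~\ref{l:forest}
applies. If there is a bad pole, let $H_2$ arise from $H_1$ by
replacing this pole and its two edges with a single edge $e^*$.
Otherwise, let $H_2=H_1$. The graph $H_2$ is connected and all its
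edge-cuts are even. Moreover, at least four edges leave any nonempty
set of positive nodes of $H_2$, because a set with only two such edges
would give a pole of $H$ that lies in no maximal pole.

Let $E$ be the edge set of $H_2$, without $e^*$ if that edge exists.
The graph $(V(H_2),E)$ is connected. Let $r_1$ be the rank function of
its cycle matroid. Let $r_2$ be the rank function of the cycle matroid
obtained after identifying all negative nodes. Consider $A\subseteq E$,
and suppose that $(V(H_2),A)$ has $p$ components, of which $t$ contain
no negative node. Then
\[
  r_1(E)-r_1(A)=p-1\quad\text{and}\quad r_2(E)-r_2(A)=t.
\]
If $p=1$, both numbers are zero. If $p\geq2$, the number of edges of
$H_2$ joining different components is at least
\[
  \tfrac12\bigl(4t+2(p-t)\bigr)=p+t,
\]
and so $|E\setminus A|\geq p-1+t$. By Theorem~\ref{t:matroid}, $E$
contains a spanning tree $T$ of $H_2$ such that every node of $H_2$ is
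joined to a negative node by a path in $E\setminus T$.

Since $C$ is even, the number of negative nodes is even. Hence $T$
contains a forest $F$ whose nodes of odd degree are exactly the
negative nodes. As $e^*\notin F$, we may regard $F$ as a forest in
$H_1$. All degrees in $H_1$ are even, so conditions (ii) and (iii) of
Lemma~\ref{l:forest} hold. Condition (i) follows from the choice of
$T$, since the bad pole, if present, is connected and is attached to
the rest of $H_1$ by edges outside $F$. Thus $G_1$ has a nowhere-zero
$6$-flow with even values on $M$, and this flow extends to $G$.

\medskip
\textbf{Case B:} $C$ has no negative cycle.

By the choice of $C$, no even Kempe factor of $G$ has a negative cycle.
Let $Q_1,\dots,Q_k$ be the negative cycles of $R\cup Y$; then $k$ is
zero or odd. If $k=0$, take unit flows $g$ on $R\cup B$ and $g'$ on
$R\cup Y$; their combination $g+2g'$ is a nowhere-zero $4$-flow. If
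$k=1$, we apply Lemma~\ref{l:one}. We may therefore assume that $k$ is
odd and $k\geq3$.

The factor $B\cup Y$ is then odd, so it has a negative cycle $N$. For
each $i$, the Kempe factor $(B\cup Y)\sd Q_i$ is even and thus cannot
contain $N$. It follows that $N$ meets every $Q_i$. Let $P$ be a
shortest subpath of $N$ that meets every $Q_i$. By minimality, the
first vertex of $P$ lies on one of these cycles, say $Q_1$, and no
other vertex of $P$ lies on $Q_1$. Consequently, $P$ is contained in a
single cycle $Z$ of the even Kempe factor
\[
  C'=(B\cup Y)\sd Q_1 .
\]

From now on we use $C'$ as the $2$-factor, and denote its complement by
$M'$. All nodes are positive, and we switch so that all their edges are
positive. The edges of each cycle of $R\cup Y$ alternate between $M'$
and $C'$. Pair the two ends of each edge of $(R\cup Y)\cap C'$. The
strands are the cycles of $R\cup Y$, and all $k$ negative ones meet the
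node $Z$.

Deleting the pairs in $Z$ cuts the strands that meet $Z$ into paths
with both ends in $Z$ and no other vertex in $Z$. Regard each such path
as a chord of $Z$ with the same sign. Lemma~\ref{l:single} applies to
$Z$ with these chords. It gives values $\pm1,\pm2$ on $V(Z)$, with sum
zero and width at most $5$, that satisfy~\eqref{eq:load} on each chord.
Extend them along the paths using~\eqref{eq:load}, with opposite values
on each pair outside $Z$. The strands that avoid $Z$ are positive, and
we give them values $\pm1$ by Observation~\ref{obs:strand}.

We obtain a load with absolute values at most $2$. On each node other
than $Z$, it takes opposite values on every pair. It therefore has sum
zero and a potential with values in $[-2,2]$ there. By
Lemma~\ref{l:load}(a), $G$ has a nowhere-zero $6$-flow. This completes
the proof of Theorem~\ref{t:main}.

\begin{proof}[Proof of Theorem~\ref{t:z4}]
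  Let $G$ be a connected flow-admissible signed graph with a
  nowhere-zero $\ZZ_4$-flow, and let $L$ be the set of edges with odd
  values. Every vertex has even degree in $L$. For a component $K$ of
  $(V(G),L)$, let $d(K)$ be the number of half-edges at vertices of $K$
  that belong to edges outside $L$. Sum the flow over all half-edges at
  vertices of $K$. Each half-edge counted by $d(K)$ contributes $2$,
  each negative edge of $K$ contributes $2$, and each positive edge of
  $K$ contributes $0$. Thus $d(K)$ has the same parity as the number of
  negative edges of $K$.

  Suppose first that all the numbers $d(K)$ are even. Then we can add
  edges of each $K$ to $E(G)\setminus L$ so as to obtain a subgraph
  with all degrees even. This subgraph and $L$ cover $E(G)$, so the
  underlying graph has a nowhere-zero $4$-flow, and
  Theorem~\ref{t:main} applies.

  Otherwise, some $d(K)$ is odd, and $d(K)>0$ for every $K$ by
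  connectivity. Turn each $K$ into a cycle by splitting its vertices
  along a closed trail through all its edges; if $K$ has no edge, add a
  positive loop instead. Attach each half-edge outside $L$ to some copy
  of its original vertex. Expand each vertex with several attached
  half-edges into a path of positive edges, one vertex for each
  half-edge, and suppress each vertex with none.

  We obtain a connected cubic signed graph with a $2$-factor in which
  the positive nodes have even length, the negative nodes have odd
  length, and at least one node is negative. Lemma~\ref{l:forest} with
  $F=\emptyset$ gives a nowhere-zero $6$-flow of this graph. Undoing
  the construction turns it into a nowhere-zero $6$-flow of $G$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bou} A. Bouchet, Nowhere-zero integral flows on a bidirected
  graph, \emph{J. Combin. Theory Ser. B} 34 (1983), 279--292.

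\bibitem{DLLLZZ} M. DeVos, J. Li, Y. Lu, R. Luo, C.-Q. Zhang and
  Z. Zhang, Flows on flow-admissible signed graphs, \emph{J. Combin.
    Theory Ser. B} 149 (2021), 198--221.

\bibitem{EH} H. Echeverr\'{\i}a and O. Henderschedt, Every
  flow-admissible signed graph has a nowhere-zero 8-flow,
  arXiv:2612.06685.

\bibitem{HLLZ} M. Han, J. Li, R. Luo and X. Zhou, Nowhere-zero 9-flows
  of signed graphs, arXiv:2611.27023.

\bibitem{Jae} F. Jaeger, Flows and generalized coloring theorems in
  graphs, \emph{J. Combin. Theory Ser. B} 26 (1979), 205--216.

\bibitem{KR} T. Kaiser and E. Rollov\'a, Nowhere-zero flows in signed
  series-parallel graphs, arXiv:1411.1788.

\bibitem{LLLZZ} L. Li, C. Li, R. Luo, C.-Q. Zhang and H. Zhang, Flows
  of 3-edge-colorable cubic signed graphs, \emph{European J. Combin.}
  108 (2023).

\bibitem{LLSSZ} Y. Lu, R. Luo, M. Schubert, E. Steffen and C.-Q. Zhang,
  Flows on signed graphs without long barbells, arXiv:1908.11004.

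\bibitem{LMSZ} R. Luo, E. M\'a\v{c}ajov\'a, M. \v{S}koviera and
  C.-Q. Zhang, An 8-flow theorem for signed graphs, arXiv:2402.12883.

\bibitem{Nur} K. Nurse, Bouchet's conjecture for cyclically
  5-edge-connected, cubic signed graphs, arXiv:2601.05692.

\bibitem{Sch} A. Schrijver, \emph{Combinatorial Optimization: Polyhedra
    and Efficiency}, Springer, 2003.

\bibitem{SS} M. Schubert and E. Steffen, Nowhere-zero flows on signed
  regular graphs, arXiv:1307.1562.

\bibitem{Tut} W. T. Tutte, A contribution to the theory of chromatic
  polynomials, \emph{Canad. J. Math.} 6 (1954), 80--91.

\bibitem{WSZ} C. Wen, Q. Sun and C. Zhang, Nowhere-zero flows on signed
  supereulerian graphs, preprint, 2025.

\bibitem{XZ} R. Xu and C.-Q. Zhang, On flows in bidirected graphs,
  \emph{Discrete Math.} 299 (2005), 335--343.

\end{thebibliography}

\end{document}
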